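\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}

\title{Relative Morita equivalence and isomorphism of relative stabilizations: a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

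\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Matsumoto's relative version of the Brown--Green--Rieffel theorem for pairs $(\A,\D)$ of $C^*$-algebras. The isomorphism of relative stabilizations is written down directly. It is implemented by a diagonal matrix and two isometries, each of which lists a subset of $\N$ in increasing order. A $3\times3$ example shows that one implication of the theorem, as originally stated, is false for noncommutative $\D$. We prove that implication for commutative $\D$, give a necessary and sufficient condition for arbitrary $\D$, and prove all the other implications without restriction. The theorem on Cuntz--Krieger pairs follows.
\end{abstract}

\noindent{\bf Contents}

\medskip

1. Introduction

2. Relative $\sigma$-unital pairs and central projections

3. Relative imprimitivity bimodules and central bases

4. The isomorphism of relative stabilizations

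5. Complementary relative full corners

6. Corner isomorphisms and flow equivalence in Cuntz--Krieger pairs

\section{Introduction}

Let $\K$ be the algebra of compact operators on $\ell^2(\N)$ and $\C$ its diagonal subalgebra. Brown, Green and Rieffel \cite{BGR} proved that $\sigma$-unital $C^*$-algebras admitting an imprimitivity bimodule become isomorphic after tensoring with $\K$. In symbolic dynamics one needs the isomorphism to respect a subalgebra. Indeed, by Cuntz--Krieger \cite{CK} and Matsumoto--Matui \cite{MM}, the flow equivalence class of an irreducible topological Markov shift corresponds to the isomorphism class of the pair $(\OO_A\otimes\K,\D_A\otimes\C)$.

With this motivation, K. Matsumoto \cite{Ma} introduced relative Morita equivalence for pairs $(\A,\D)$. It is given by an imprimitivity bimodule with a so-called relative basis. His main theorem \cite[Theorem 1.1]{Ma} asserts that conditions (1)--(4) below are equivalent. (Statements and numbering from \cite{Ma} refer to the arXiv version.) We will prove the following.

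\begin{theorem}[Proposition \ref{prop:stab}, Theorems \ref{thm:iso} and \ref{thm:corners}]\label{thm:main}
For relative $\sigma$-unital pairs $(\A_1,\D_1)$ and $(\A_2,\D_2)$, consider the conditions:
\begin{enumerate}
\item The two pairs are relatively Morita equivalent.
\item Their relative stabilizations $(\A_t\otimes\K,\D_t\otimes\C)$, $t=1,2$, are relatively Morita equivalent.
\item Some isomorphism $\Phi:\A_1\otimes\K\to\A_2\otimes\K$ carries $\D_1\otimes\C$ onto $\D_2\otimes\C$.
\item The two pairs are complementary relative full corners.
\item[\textup{(1c)}] Condition \textup{(1)} holds by way of a central relative basis \textup{(Definition \ref{def:rib})}.
\end{enumerate}
Then
\[
(3)\Longleftrightarrow(\mathrm{1c})\Longrightarrow(1)\Longleftrightarrow(2)\Longleftrightarrow(4).
\]
If $\D_1$ and $\D_2$ are commutative, or more generally if all their projections are central, then every relative basis is central and all five conditions are equivalent.
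\end{theorem}

No commutativity is assumed in \cite{Ma}, and in that generality the implication $(1)\Rightarrow(3)$ is false. The pairs $(M_3,\bbC\oplus M_2)$ and $(M_2,M_2)$ are a counterexample (Example \ref{ex:counter}). Theorem \ref{thm:main} therefore contains every implication of the original statement that holds in general, and it says exactly when the remaining one holds. Cartan pairs, and Cuntz--Krieger pairs among them, are not affected.

The substantial implication is the construction of $\Phi$. In \cite[Section 4]{Ma} it follows Brown's back-and-forth argument \cite[Lemma 2.5]{Br}. One splits $\N$ twice into infinitely many infinite sets, defines partial isometries by an alternating recursion in which each term repairs the defect of the previous one, and sums them. Carlsen, Ruiz and Sims \cite[Section 2]{CRS} use the same recursion for ample groupoids, and Quigg, Ruiz and Sims \cite[Section 3]{QRS} appeal to Matsumoto's isometry for graded Cartan pairs. In the absence of subalgebras there is a short proof through Kasparov's stabilization theorem (\cite{MP}, \cite[Chapter 7]{La}), but as it stands it gives no control of $\D$.

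Our proof has no recursion. We list the relative basis as $z_1,z_2,\dots$, repeating every element infinitely often. The matrix $U=\diag(z_1,z_2,\dots)$ identifies a corner of $\A_1\otimes\K$ with a corner of $\A_2\otimes\K$. Over each point of the spectrum of the center of $\D_t$, this corner is cut out by an infinite subset of $\N$. Listing that subset in increasing order gives an isometry $V_t$ onto the corner, and
\[
\Phi=\Ad(V_2^*U^*V_1).
\]

Several ingredients are borrowed. The linking algebra comes from \cite{BGR}. Infinite repetition of generators is the device of Mingo and Phillips \cite{MP}. Passing through a common ampliation is standard for groupoid equivalences, and enumerating countable fibers is familiar from the Lusin--Novikov theorem. The formal parts, namely $(1)\Leftrightarrow(2)\Leftrightarrow(4)$, are condensed forms of arguments in \cite{Ma}, and we prove them in full. Apart from basic facts on multipliers and linking algebras, the proof of Theorem \ref{thm:main} quotes nothing.

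We will then recover \cite[Theorem 1.2]{Ma}.

\begin{theorem}[Section \ref{sec:CK}]\label{thm:CK}
For irreducible non-permutation $\{0,1\}$-matrices $A$ and $B$, the following are equivalent:
\begin{enumerate}
\item The pairs $(\OO_A,\D_A)$ and $(\OO_B,\D_B)$ are relatively Morita equivalent.
\item Their relative stabilizations are relatively Morita equivalent.
\item Their relative stabilizations are isomorphic.
\item They are corner isomorphic.
\item The two-sided Markov shifts of $A$ and $B$ are flow equivalent.
\end{enumerate}
\end{theorem}

The equivalence of (3) and (5) is the earlier theorem of \cite{CK} and \cite[Corollary 3.8]{MM}, which we quote, as \cite{Ma} does. In \cite{Ma} that theorem is also needed for $(3)\Rightarrow(4)$, together with the theorems of Parry--Sullivan and Williams. Here (1)--(4) are shown to be equivalent without any of these, and a chain of two corners always suffices in (4).

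\section{Relative $\sigma$-unital pairs and central projections}

We write $\delta_i$ for the standard basis of $\ell^2(\N)$ and $e_{ij}$ for the matrix units. By a \emph{pair} $(\A,\D)$ we mean a $C^*$-algebra $\A$ with a $C^*$-subalgebra $\D$ containing an approximate unit for $\A$. Then $M(\D)\subset M(\A)$. An element $v\in\A$ is a \emph{normalizer} if $v\D v^*\subset\D$ and $v^*\D v\subset\D$. An element of $M(\D)$ is \emph{central} if it commutes with $\D$.

Infinite sums are taken in the strict topology, and finite families are padded with zeros. Positive terms summing to a projection $Q$ may be rearranged and summed iteratively. Indeed, for $0\le s\le Q$ we have $\|(Q-s)a\|^2\le\|a^*(Q-s)a\|$, and the right side decreases as $s$ increases.

The definitions of \cite{Ma} that we need are all instances of the following one.

\begin{definition}
Let $(\A,\D)$ be a pair and let $P,Q\in M(\D)$ be central projections. A \emph{$(P,Q)$-family} is a countable family of normalizers $v_n\in P\A Q$ with
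\[
\sum_n v_n^*v_n=Q,\qquad v_n\D v_m^*=0\quad(n\ne m).
\]
We write $Q\prec P$ if such a family exists. The pair is \emph{relative $\sigma$-unital} if $1\prec1$ (cf.\ \cite[Definition 2.1]{Ma}).
\end{definition}

\begin{lemma}\label{lem:central}
Let $\{v_n\}$ be a $(P,Q)$-family. Then the elements $v_n^*v_n$ are mutually orthogonal central projections in $\D$, and each $v_nv_n^*$ is a projection in $\D$.
\end{lemma}
\begin{proof}
Put $q_n=v_n^*v_n$. Inserting an approximate unit from $\D$ gives $q_n\in\D$, $v_nv_n^*\in\D$, and $v_nv_m^*=0$ for $n\ne m$. So $q_nq_m=0$ and $q_ndq_m=0$ for $d\in\D$ and $n\neq m$. Hence
\[
q_n=q_nQ=q_n^2,\qquad q_nd=q_ndQ=q_ndq_n .
\]
Thus $v_n$ is a partial isometry. Taking adjoints in the second identity gives $dq_n=q_ndq_n$ for all $d\in\D$, so $q_n$ is central.
\end{proof}

Consequently a pair is relative $\sigma$-unital exactly when $\D$ contains central projections $p_n$ with $\sum_np_n=1$. We call such a sequence a \emph{partition of unity}. In particular the countable approximate unit required in \cite{Ma} exists automatically. The \emph{relative stabilization} $(\A\otimes\K,\D\otimes\C)$ has the partition of unity $\{p_n\otimes e_{kk}\}$.

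\begin{lemma}\label{lem:trans}
If $R\prec Q$ and $Q\prec P$, then $R\prec P$.
\end{lemma}
\begin{proof}
Take a $(P,Q)$-family $\{v_n\}$ and a $(Q,R)$-family $\{w_m\}$. The products $v_nw_m$ are normalizers in $P\A R$, and
\[
\sum_m\sum_n w_m^*v_n^*v_nw_m=\sum_mw_m^*w_m=R .
\]
For $d\in\D$, the element $v_n(w_mdw_{m'}^*)v_{n'}^*$ vanishes if $m\neq m'$. If $m=m'$, the middle factor lies in $\D$, so the element vanishes when $n\ne n'$.
\end{proof}

\section{Relative imprimitivity bimodules and central bases}

Let $(\A_1,\D_1)$ and $(\A_2,\D_2)$ be relative $\sigma$-unital pairs and let $X$ be an $\A_1$--$\A_2$-imprimitivity bimodule. We compute in its \emph{linking pair}
\[
\A_0=\begin{bmatrix}\A_1&X\\ \bar X&\A_2\end{bmatrix},\qquad
\D_0=\begin{bmatrix}\D_1&0\\0&\D_2\end{bmatrix}
\]
(see \cite[Theorem 1.1]{BGR}). Let $P_1,P_2\in M(\D_0)$ be the two diagonal projections. Then $X=P_1\A_0P_2$, and the inner products of $X$ are $xy^*$ and $x^*y$.

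\begin{definition}[cf.\ {\cite[Definitions 3.1 and 3.5]{Ma}}]\label{def:rib}
A \emph{relative basis} of $X$ consists of two sequences $\{x_n\}$, $\{y_n\}$ of elements $z\in X$ satisfying $z\D_2z^*\subset\D_1$ and $z^*\D_1z\subset\D_2$, such that
\begin{align*}
\sum_nx_n^*x_n&=1\ \text{ in }M(\A_2),& x_n\D_2x_m^*&=0\quad(n\ne m),\\
\sum_ny_ny_n^*&=1\ \text{ in }M(\A_1),& y_n^*\D_1y_m&=0\quad(n\ne m).
\end{align*}
If a relative basis exists, $X$ is a \emph{relative imprimitivity bimodule} and the two pairs are \emph{relatively Morita equivalent}. We call the basis \emph{central} if every $x_nx_n^*$ is central in $\D_1$ and every $y_n^*y_n$ is central in $\D_2$.
\end{definition}

Since $\A_t\A_0$ spans a dense subspace of $P_t\A_0$, a bounded sequence in $\A_t$ tending strictly to $1$ in $M(\A_t)$ tends strictly to $P_t$ in $M(\A_0)$. So the definition says that $\{x_n\}$ is a $(P_1,P_2)$-family and $\{y_n^*\}$ is a $(P_2,P_1)$-family. By Lemma \ref{lem:central}, all $x_n,y_n$ are partial isometries with initial and final projections in $\D_0$, and $\{y_ny_n^*\}$ and $\{x_n^*x_n\}$ are partitions of unity in $\D_1$ and $\D_2$. Thus a central basis is one in which \emph{all} these initial and final projections are central. This is automatic if all projections of $\D_1$ and $\D_2$ are central.

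\begin{lemma}\label{lem:corner}
Suppose $P\prec Q\prec P$ in a pair $(\A,\D)$. Then $P\A Q$ is a relative imprimitivity bimodule between $(P\A P,\D P)$ and $(Q\A Q,\D Q)$.
\end{lemma}
\begin{proof}
Give $P\A Q$ the inner products $xy^*$ and $x^*y$. Take a $(P,Q)$-family $\{x_n\}$ and a $(Q,P)$-family $\{y_n^*\}$. Both inner products are full, because $a=\sum_n(ay_n)y_n^*$ for $a\in P\A P$ and $b=\sum_nx_n^*(x_nb)$ for $b\in Q\A Q$. The two families form a relative basis.
\end{proof}

\begin{proposition}\label{prop:stab}
Two relative $\sigma$-unital pairs are relatively Morita equivalent if and only if their relative stabilizations are.
\end{proposition}
\begin{proof}
If $x_n,y_n$ form a relative basis of $X$, then $x_n\otimes e_{kk}$, $y_n\otimes e_{kk}$ form one of $X\otimes\K$.

Conversely, work in the linking pair of a relative imprimitivity bimodule between the stabilizations, so that $P_1\prec P_2\prec P_1$. Put $E_t=1\otimes e_{11}\in M(\D_t\otimes\C)$, and let $\{p_n\}$ be a partition of unity in $\D_t$. The families $\{p_n\otimes e_{11}\}_n$ and $\{p_n\otimes e_{1k}\}_{n,k}$ show that $E_t\prec P_t\prec E_t$. Hence $E_1\prec E_2\prec E_1$ by Lemma \ref{lem:trans}. The corner cut out by $E_t$ is $(\A_t,\D_t)$, so Lemma \ref{lem:corner} applies.
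\end{proof}

\section{The isomorphism of relative stabilizations}

This section contains the main step, which is the following theorem.

\begin{theorem}\label{thm:iso}
Two relative $\sigma$-unital pairs have isomorphic relative stabilizations if and only if there is an imprimitivity bimodule between them with a central relative basis.
\end{theorem}

We need one lemma, in which no bimodule appears.

\begin{lemma}\label{lem:count}
Let $\{p_n\}$ be a partition of unity for a pair $(\A,\D)$. Let $r_1,r_2,\dots$ be central projections in $\D$ among which every $p_n$ occurs infinitely often, and put $R=\sum_ir_i\otimes e_{ii}$. Then there is an isometry $V\in M(\A\otimes\K)$ with
\[
VV^*=R,\qquad V(\D\otimes\C)V^*=(\D\otimes\C)R.
\]
\end{lemma}
\begin{proof}
Write the center of $\D$ as $C_0(\Omega)$. It contains the $p_n$, so $C_0(\Omega)\otimes\K=C_0(\Omega,\K)$ contains an approximate unit for $\A\otimes\K$. Its multipliers are therefore multipliers of $\A\otimes\K$. They commute with $\D\otimes1$, because $C_0(\Omega)\otimes\K$ does.

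For each $\omega\in\Omega$ some $p_n(\omega)$ equals $1$, so the set $\{i: r_i(\omega)=1\}$ is infinite. List it as $i_1(\omega)<i_2(\omega)<\cdots$ and define an isometry of $\ell^2(\N)$ by
\begin{equation}\label{eq:V}
V(\omega)\delta_k=\delta_{i_k(\omega)} .
\end{equation}
Whether $i_k(\omega)=i$ depends only on $r_1(\omega),\dots,r_i(\omega)$, and these are locally constant. Hence $\omega\mapsto V(\omega)e_{kk}$ and $\omega\mapsto e_{ii}V(\omega)$ are locally constant, and the bounded function $V$ is a multiplier of $C_0(\Omega,\K)$.

At every point we have $V^*V=1$ and $VV^*=R$, and conjugation by $V(\omega)$ or $V(\omega)^*$ sends diagonal matrices to diagonal matrices. So $\Ad V$ and $\Ad V^*$ map $C_0(\Omega,\C)$ into itself. As $V$ commutes with $\D\otimes1$, they also map the closed span of $(\D\otimes1)C_0(\Omega,\C)$ into itself, and this span is $\D\otimes\C$. Since $VV^*=R$ commutes with $\D\otimes\C$, the two inclusions give $V(\D\otimes\C)V^*=(\D\otimes\C)R$.
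\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Let $\{x_n\},\{y_n\}$ be a central relative basis of $X$. Arrange its elements in a sequence $z_1,z_2,\dots$ in which each occurs infinitely often. The diagonal matrix $U=\sum_iz_i\otimes e_{ii}$ is a partial isometry in $M(\A_0\otimes\K)$, with
\[
R_1:=UU^*=\sum_iz_iz_i^*\otimes e_{ii},\qquad R_2:=U^*U=\sum_iz_i^*z_i\otimes e_{ii}.
\]
We have $U^*(a\otimes e_{ij})U=z_i^*az_j\otimes e_{ij}$, and similarly for $\Ad U$. Since the $z_i$ are normalizers in $X$, the map $\Ad U^*$ is an isomorphism of $R_1(\A_1\otimes\K)R_1$ onto $R_2(\A_2\otimes\K)R_2$ carrying $(\D_1\otimes\C)R_1$ onto $(\D_2\otimes\C)R_2$.

The central projections $z_iz_i^*\in\D_1$ include each $y_ny_n^*$ infinitely often. The central projections $z_i^*z_i\in\D_2$ include each $x_n^*x_n$ infinitely often. So Lemma \ref{lem:count} gives isometries $V_t\in M(\A_t\otimes\K)$ for $R_t$, $t=1,2$. Each of the isomorphisms
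\[
\A_1\otimes\K\xrightarrow{\ \Ad V_1\ }R_1(\A_1\otimes\K)R_1
\xrightarrow{\ \Ad U^*\ }R_2(\A_2\otimes\K)R_2
\xrightarrow{\ \Ad V_2^*\ }\A_2\otimes\K
\]
carries the distinguished subalgebra onto the next one. Their composition is the required $\Phi$.

For the converse, identify both relative stabilizations with a single pair $(\B,\E)$. Let $e^{(t)}_{ij}\in M(\B)$ be the element $1\otimes e_{ij}$ for the decomposition $\B=\A_t\otimes\K$, and put $E_t=e^{(t)}_{11}$. Conjugation by $e^{(t)}_{ij}$ maps $\E=c_0(\N,\D_t)$ into itself, and it maps the center of $\E$ into itself. A partition of unity in $\D_2$ gives central projections $q_n\in\E$ with sum $E_2$. Put
\[
x_{k,n}=e^{(1)}_{1k}\,q_n\in E_1\B E_2 .
\]
These are normalizers. Their initial projections $e^{(1)}_{kk}q_n$ are central, mutually orthogonal and have sum $E_2$, so they form an $(E_1,E_2)$-family. Their final projections $e^{(1)}_{1k}q_ne^{(1)}_{k1}$ are central too. Exchanging the two decompositions gives an $(E_2,E_1)$-family with the same property. By Lemma \ref{lem:corner} and its proof, $E_1\B E_2$ is an $\A_1$--$\A_2$-imprimitivity bimodule with a central relative basis.
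\end{proof}

The word ``central'' cannot be removed from Theorem \ref{thm:iso}.

\begin{example}\label{ex:counter}
Let $\A_1=M_3$, let $\D_1=\bbC\oplus M_2$ be its block diagonal subalgebra, and let $\A_2=\D_2=M_2$. Both pairs are relative $\sigma$-unital, since $\D_t$ contains the unit. Let $X$ be the space of $3\times2$ matrices, and put
\[
u=\begin{bmatrix}0&0\\1&0\\0&1\end{bmatrix},\qquad
w=\begin{bmatrix}1&0\\0&0\\0&0\end{bmatrix}.
\]
For $d=\lambda\oplus b\in\D_1$ and $c\in\D_2$ we have
\[
ucu^*=0\oplus c,\quad u^*du=b,\quad wcw^*=c_{11}\oplus0,\quad w^*dw=\lambda e_{11},\quad u^*dw=0 .
\]
Moreover $u^*u=1$ and $uu^*+ww^*=1$. So $x_1=u$, $y_1=u$, $y_2=w$ is a relative basis, and the pairs are relatively Morita equivalent. But $\D_1\otimes\C$ has a nonzero character, while $\D_2\otimes\C=c_0(\N,M_2)$ has none. The relative stabilizations are therefore not isomorphic.
\end{example}

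\begin{remark}
In the example $w^*w=e_{11}$ is not central in $\D_2$. The argument of \cite{Ma} breaks down in Proposition 4.6 there, where a sum of normalizing partial isometries $v_n$ is taken to be normalizing. The cross terms $v_ndv_m^*$ and $v_n^*dv_m$ vanish when the orthogonal initial and final projections are central, but not in general.
\end{remark}

\section{Complementary relative full corners}

We next treat condition (4) of Theorem \ref{thm:main}.

\begin{definition}[cf.\ {\cite[Definitions 5.1 and 5.3]{Ma}}]
Let $(\A,\D)$ be relative $\sigma$-unital. A central projection $P\in M(\D)$ is \emph{relative full} if some sequence $a_n\in\A$ satisfies
\[
a_n^*\D a_n\subset\D,\quad a_n\D a_n^*\subset\D P,\quad
\sum_na_n^*Pa_n=1-P,\quad a_n\D a_m^*=0\ \ (n\ne m).
\]
The pairs $(\A_t,\D_t)$, $t=1,2$, are \emph{complementary relative full corners} if they have the form $(P_t\A P_t,\D P_t)$ for one such $(\A,\D)$ and relative full projections with $P_1+P_2=1$.
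\end{definition}

The second condition gives $a_na_n^*\in\D P$, so $a_n=Pa_n$. The third then gives $a_n=a_n(1-P)$. Thus the four conditions say that $\{a_n\}$ is a $(P,1-P)$-family, and $P$ is relative full exactly when $1-P\prec P$.

\begin{theorem}\label{thm:corners}
For relative $\sigma$-unital pairs, being complementary relative full corners is the same as being relatively Morita equivalent.
\end{theorem}
\begin{proof}
Complementary relative full projections satisfy $P_1\prec P_2\prec P_1$, so Lemma \ref{lem:corner} applies. Conversely, $P_1\prec P_2\prec P_1$ holds in the linking pair of a relative imprimitivity bimodule. That pair is relative $\sigma$-unital, because the projections $y_ny_n^*$ and $x_n^*x_n$ together form a partition of unity.
\end{proof}

Proposition \ref{prop:stab} and Theorems \ref{thm:iso} and \ref{thm:corners}, with the observation after Definition \ref{def:rib}, prove Theorem \ref{thm:main}.

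\section{Corner isomorphisms and flow equivalence in Cuntz--Krieger pairs}\label{sec:CK}

In this section $A$, $B$ and $Z$ are irreducible non-permutation $\{0,1\}$-matrices. The algebra $\OO_A$ is universal for partial isometries $S_1,\dots,S_N$ with
\[
\sum_jS_jS_j^*=1,\qquad S_i^*S_i=\sum_jA(i,j)S_jS_j^*,
\]
and it is simple \cite{CK}. For an admissible word $\mu=i_1\cdots i_m$ put $S_\mu=S_{i_1}\cdots S_{i_m}$. The projections $S_\mu S_\mu^*$ generate the commutative algebra $\D_A$, which the $S_i$ normalize. Every nonzero projection in $\D_A$ dominates some $S_\mu S_\mu^*$.

\begin{definition}[cf.\ {\cite[Definition 7.1]{Ma}}]
We call $(\OO_A,\D_A)$ a \emph{corner} of $(\OO_Z,\D_Z)$ if it is isomorphic to $(P\OO_ZP,\D_ZP)$ for a projection $P\in\D_Z$. \emph{Corner isomorphism} is the equivalence relation generated by this relation.
\end{definition}

Matrices over the nonnegative integers are also allowed in \cite{Ma}. They enter through their edge matrices and give no further pairs.

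\begin{lemma}\label{lem:CKfull}
Every nonzero projection $P\in\D_Z$ satisfies $P\prec1\prec P$.
\end{lemma}
\begin{proof}
The single element $P$ is a $(1,P)$-family. Choose an admissible word $\mu$ with $S_\mu S_\mu^*\le P$. By irreducibility, for each symbol $j$ there is a word $\nu_j$ beginning with $\mu$ such that $\nu_jj$ is admissible. The normalizers $S_{\nu_j}S_jS_j^*$ have final projections under $P$ and initial projections $S_jS_j^*$. So they form a $(P,1)$-family.
\end{proof}

The next lemma is the usual tower construction. We write $\bbC^n$ for the diagonal of $M_n$.

\begin{lemma}\label{lem:tower}
For each $n$, the pair $(\OO_A\otimes M_n,\D_A\otimes\bbC^n)$ is isomorphic to some $(\OO_Z,\D_Z)$.
\end{lemma}
\begin{proof}
Use the symbols $(i,k)$ with $1\le i\le N$ and $1\le k\le n$. Let $Z$ allow the transitions $(i,k)\to(i,k+1)$ for $k<n$, and $(i,n)\to(j,1)$ when $A(i,j)=1$. Then $Z$ is irreducible and is not a permutation matrix. Put
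\[
T_{(i,k)}=S_iS_i^*\otimes e_{k,k+1}\quad(k<n),\qquad T_{(i,n)}=S_i\otimes e_{n1}.
\]
Their final projections are the $S_iS_i^*\otimes e_{kk}$. Their initial projections are $S_iS_i^*\otimes e_{k+1,k+1}$ and $S_i^*S_i\otimes e_{11}$, respectively. So they satisfy the relations for $Z$. They generate $\OO_A\otimes M_n$, since $\sum_iT_{(i,k)}=1\otimes e_{k,k+1}$ for $k<n$. As $\OO_Z$ is simple, we obtain an isomorphism $\OO_Z\cong\OO_A\otimes M_n$.

Consider an admissible word for $Z$ that starts at $(i_1,k)$ and passes successively through the towers over $i_1,\dots,i_m$. Its final projection is $S_\mu S_\mu^*\otimes e_{kk}$ with $\mu=i_1\cdots i_m$. Hence $\D_Z$ corresponds to $\D_A\otimes\bbC^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CK}]
Since $\D_A$ and $\D_B$ are commutative, (1), (2) and (3) are equivalent by Theorem \ref{thm:main}.

$(4)\Rightarrow(3)$: By Lemmas \ref{lem:CKfull} and \ref{lem:corner}, a Cuntz--Krieger pair is relatively Morita equivalent to each of its corners. By Theorem \ref{thm:main} their relative stabilizations are isomorphic, and we compose these isomorphisms along the chain.

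$(3)\Rightarrow(4)$: Let $\Phi:\OO_B\otimes\K\to\OO_A\otimes\K$ carry $\D_B\otimes\C$ onto $\D_A\otimes\C$. The projection $P=\Phi(1\otimes e_{11})$ lies in $c_0(\N,\D_A)$, hence in $\D_A\otimes\bbC^n$ for some $n$. So $(\OO_B,\D_B)$ and $(\OO_A,\D_A)$ are the corners, by $P$ and by $1\otimes e_{11}$, of the Cuntz--Krieger pair in Lemma \ref{lem:tower}.

$(3)\Leftrightarrow(5)$: This is \cite[Corollary 3.8]{MM}. It states that, for such $A$ and $B$, the two-sided shifts are flow equivalent if and only if some isomorphism $\OO_A\otimes\K\to\OO_B\otimes\K$ carries $\D_A\otimes\C$ onto $\D_B\otimes\C$. The ``only if'' half goes back to \cite{CK}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br}
L. G. Brown, \emph{Stable isomorphism of hereditary subalgebras of $C^*$-algebras}, Pacific J. Math. {\bf 71} (1977), 335--348.

\bibitem{BGR}
L. G. Brown, P. Green and M. A. Rieffel, \emph{Stable isomorphism and strong Morita equivalence of $C^*$-algebras}, Pacific J. Math. {\bf 71} (1977), 349--363.

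\bibitem{CRS}
T. M. Carlsen, E. Ruiz and A. Sims, \emph{Equivalence and stable isomorphism of groupoids, and diagonal-preserving stable isomorphisms of graph $C^*$-algebras and Leavitt path algebras}, Proc. Amer. Math. Soc. {\bf 145} (2017), 1581--1592; arXiv:1602.02602.

\bibitem{CK}
J. Cuntz and W. Krieger, \emph{A class of $C^*$-algebras and topological Markov chains}, Invent. Math. {\bf 56} (1980), 251--268.

\bibitem{La}
E. C. Lance, \emph{Hilbert $C^*$-modules}, London Math. Soc. Lecture Note Ser. {\bf 210}, Cambridge University Press, 1995.

\bibitem{Ma}
K. Matsumoto, \emph{Relative Morita equivalence of Cuntz--Krieger algebras and flow equivalence of topological Markov shifts}, Trans. Amer. Math. Soc. {\bf 370} (2018), 7011--7050; arXiv:1610.02600.

\bibitem{MM}
K. Matsumoto and H. Matui, \emph{Continuous orbit equivalence of topological Markov shifts and Cuntz--Krieger algebras}, Kyoto J. Math. {\bf 54} (2014), 863--877.

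\bibitem{MP}
J. A. Mingo and W. J. Phillips, \emph{Equivariant triviality theorems for Hilbert $C^*$-modules}, Proc. Amer. Math. Soc. {\bf 91} (1984), 225--230.

\bibitem{QRS}
J. Quigg, E. Ruiz and A. Sims, \emph{Morita equivalence of graded $C^*$-algebras}, arXiv:2608.12662.

\end{thebibliography}

\end{document}
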